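# A short proof of the convergence of stationary distributions of many-server queues with abandonment

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $GI/GI/N+G$ queue is studied in steady state, with an arrival rate that grows in proportion to the number $N$ of servers. A theorem of Kang and Ramanan states that the scaled stationary distributions are tight and that their limit points are carried by the invariant manifold of the fluid model. The original argument has a gap, which was later closed under further conditions on the service distribution. A short, self-contained proof of the full theorem is given here. It uses neither the fluid limit theorem nor the long-time behavior of the fluid equations, and it needs no condition on hazard rates. The main observation is that the limiting departure rate, truncated at the arrival rate, is a bounded stationary superharmonic function for the random walk generated by the service distribution, and is therefore constant in time.

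## 1. Introduction

### 1.1. Description

We consider a first-come-first-served queue with $N$ servers, renewal arrivals of rate about $\lambda N$, general service times of mean one, and general patience times. Its state records the number of customers, the ages of the services in progress and the ages of the unexpired patience times. The main result of Kang and Ramanan [6, Theorem 3.3] asserts that, after division by $N$, the stationary state concentrates on an explicit set $\mathcal I_\lambda$. We prove this as Theorem 3.1 below, without the hazard rate assumption made in [6].

The proof rests on the flow of customers into service. Let $K$ be a limit of the scaled stationary flows and let $g^s$ be the service density. The departure rate is then $d=g^s*K$. Customers enter service at the arrival rate when a server is idle, and at the departure rate when none is. Hence $K$ has rate at least $u=d\wedge\lambda$, and so
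$$u\ \ge\ g^s*u .$$
By stationarity the two sides have the same mean, so they are equal. This forces $u$ to be constant, and it follows that $K$ has rate $\lambda\wedge1$. The ages in service are then given by a law of large numbers, and the queue length by a comparison with a single-server queue.

### 1.2. Motivation and context

The fluid approximation for the steady state of this queue was proposed by Whitt [13]. Measure-valued fluid limits were proved by Kaspi and Ramanan [7] without abandonment and by Kang and Ramanan [5] with abandonment. The argument in [6] establishes tightness, applies the limit theorem of [5] with stationary initial data, and concludes that the limiting trajectory is constant. As Atar, Kang, Kaspi and Ramanan [1] pointed out, this shows only that the trajectory is stationary in law. A periodic orbit with a random phase, for example, is not excluded.

The paper [1] is the closest earlier work. It closes the gap when the invariant state is unique and, for $\lambda\ge1$, the service hazard rate is either nonincreasing or bounded away from zero and infinity. It analyzes the fluid equations for large times, using renewal estimates in the first case and relative entropy in the second. The renewal estimates build on Long and Zhang [9], whose result, as reported in [1], requires a concave or convex renewal function. (The preprint of [9] makes a more general claim, on which we do not rely.) According to its abstract, the recent paper of Kang [4] obtains long-time limits for a broad class of service distributions through nonlinear Volterra equations. We know of no earlier complete proof of the theorem under its original hypotheses. The proof below uses no result from these papers.

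Several ingredients are classical. Two-sided stationary versions and last-crossing bounds go back at least to Loynes [10]. Centering each service time at its entry epoch is familiar from Krichagina and Puhalskii [8] and Reed [11]. The description of the fluid entry rate in terms of the arrival and departure rates appears in [5, 7]. The constancy of bounded harmonic functions is the theorem of Choquet and Deny [2]; we include the usual short $L^2$ argument for the stationary case. The contribution here is to apply these tools to the truncated departure rate, directly in steady state.

### 1.3. Outline

Section 2 describes the model and proves a variance bound. Section 3 states the assumptions and the theorem. Section 4 identifies the limiting flow into service, and Section 5 deduces the theorem. Section 6 comments on the scope of the argument.

### 1.4. Notation and terminology

We write $\ell$ for Lebesgue measure on $\mathbb R$, $\langle f,\mu\rangle=\int f\,d\mu$, and $f*\mu(t)=\int f(t-x)\,\mu(dx)$. The space $\mathcal M_F[0,H)$ of finite measures on $[0,H)$ has the weak topology. Radon measures on $\mathbb R$ have the vague topology. Both spaces are Polish.

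A random measure $\mu$ on $\mathbb R$ is *stationary* if its law is shift invariant. Its *intensity* is $\rho=\mathbb E\,\mu(0,1]$. If $\rho<\infty$, then $\mathbb E\langle f,\mu\rangle=\rho\int f\,d\ell$ for Borel $f\ge0$. We use the following standard facts.

**(F1)** A sequence of stationary random measures with bounded intensities is tight [3, Chapter 16].

**(F2)** Let $\mu_n,\mu$ be stationary random measures on one probability space, with intensities at most $C$. If $\langle f,\mu_n\rangle\to\langle f,\mu\rangle$ in probability for a set of $f$ dense in $L^1(\mathbb R)$, then the same holds for every integrable Borel $f$. This follows from $\mathbb E|\langle f,\mu_n\rangle|\le C\|f\|_1$ and the same bound for $\mu$.

**(F3)** If nondecreasing processes converge in probability at each time to a continuous process, then they converge uniformly on compact intervals, in probability.

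**(F4)** If a Borel set $\Gamma\subset\mathbb R$ has positive Lebesgue measure, then $\Gamma-\Gamma$ contains a neighborhood of zero (Steinhaus [12]).

## 2. Description of model and state dynamics

### 2.1. Model description and primitive data

The system has $N$ identical servers. Arrivals form a renewal process with interarrival distribution $F^{(N)}$, of mean $1/\lambda^{(N)}\in(0,\infty)$. Service times are i.i.d. with distribution function $G^s$, and patience times are i.i.d. with distribution function $G^r$. The three sequences are independent. The distributions $G^s$ and $G^r$ have Borel densities $g^s$ and $g^r$, which vanish on $(-\infty,0)$. The right endpoints of their supports are $H^s$ and $H^r$.

Service is first-come-first-served and nonpreemptive, and no server idles while a customer waits. A waiting customer leaves when the wait reaches that customer's patience time. We omit the superscript $(N)$ when $N$ is fixed.

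### 2.2. State descriptor

As in [6], the state is $Y=(\alpha_E,X,\nu,\eta)$, where:

- $\alpha_E(t)$ is the time since the last arrival;
- $X(t)$ is the number of customers in the system;
- $\nu_t$ has a unit atom at the elapsed service time of each customer in service;
- $\eta_t$ has a unit atom at the time since arrival of each customer for whom that time is less than the patience time, whether or not the customer has entered service.

The numbers in service and in queue are
$$Z(t)=\langle 1,\nu_t\rangle=X(t)\wedge N,\qquad Q(t)=X(t)-Z(t).$$
By the service discipline, the waiting customers are the $Q(t)$ youngest atoms of $\eta_t$. To start the Markov process $Y$ from a given state, the residual interarrival, service and patience times are drawn independently from their conditional laws given the ages. All other variables are drawn afresh.

Fix a stationary distribution of $Y$. Kolmogorov's extension theorem gives a stationary process $(Y(t))_{t\in\mathbb R}$ which, from any fixed time on, evolves as the queue started in that distribution. We work with this process throughout.

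Let $a_i$ be the arrival times and $r_i$ the corresponding patience times. Let $b_j$ be the times of entry into service and $v_j$ the corresponding service times. These are the birth times and lifetimes of the atoms of $\eta$ and $\nu$. Since ages grow at unit speed,
$$\eta_t=\sum_i \mathbf 1_{\{a_i\le t<a_i+r_i\}}\,\delta_{t-a_i},\qquad \nu_t=\sum_j \mathbf 1_{\{b_j\le t<b_j+v_j\}}\,\delta_{t-b_j}.\tag{2.1}$$
Arrivals, entries into service and service completions are counted by the stationary random measures
$$E=\sum_i\delta_{a_i},\qquad K=\sum_j\delta_{b_j},\qquad D=\sum_j\delta_{b_j+v_j}.$$
Here $E$ is the stationary renewal process, of intensity $\lambda^{(N)}$. For $t\ge0$,
$$Z(t)=Z(0)+K(0,t]-D(0,t],\qquad K(0,t]\le Q(0)+E(0,t].\tag{2.2}$$

### 2.3. A variance bound

Let $(P,G,(t_i,m_i))$ denote either $(E,G^r,(a_i,r_i))$ or $(K,G^s,(b_i,v_i))$. For a Borel function $\varphi:\mathbb R\times\mathbb R_+\to[0,1]$, put $\hat\varphi(t)=\int\varphi(t,x)\,dG(x)$.

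**Lemma 2.1.** *If $P$ has finite intensity $\rho$ and $\hat\varphi$ is integrable, then*
$$\mathbb E\sum_i\varphi(t_i,m_i)=\rho\int\hat\varphi\,d\ell,\qquad \mathbb E\Big(\sum_i\varphi(t_i,m_i)-\langle\hat\varphi,P\rangle\Big)^2\le\rho\int\hat\varphi\,d\ell .$$

*Proof.* Suppose first that $\varphi(t,\cdot)=0$ for $t\le s$, and number the points after $s$ in increasing order. Then $m_i$ has law $G$ and is independent of $(t_1,\dots,t_i,m_1,\dots,m_{i-1})$. For patience times this is part of the model. For service times it holds because a service time plays no role before the service begins, and so may be drawn at that moment.

Thus the variables $\varphi(t_i,m_i)-\hat\varphi(t_i)$ are martingale differences, with second moments at most $\mathbb E\hat\varphi(t_i)$. Summing over $i$ gives both claims. In general, apply this to $\varphi\mathbf 1_{\{t>s\}}$ and let $s\to-\infty$, using monotone convergence and Fatou's lemma. ∎

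## 3. Assumptions and main result

### 3.1. Basic assumptions

**Assumption 3.1.** The service time has mean $1$, and the patience time has finite mean $\theta^r$.

**Assumption 3.2.** As $N\to\infty$, $\lambda^{(N)}/N\to\lambda\in[0,\infty)$. For some choice of initial delays, the renewal counting processes $\tilde E^{(N)}$ with interarrival distributions $F^{(N)}$ satisfy $\tilde E^{(N)}(t)/N\to\lambda t$ in probability for each $t\ge0$.

**Assumption 3.3.** Each $F^{(N)}$ has a density.

These follow from Assumptions 3.1, 3.3 and 3.5 of [6], respectively. Assumption 3.4 of [6], on the hazard rates, is not needed.

Define
$$\nu_*(dx)=(1-G^s(x))\,dx,\qquad \eta_*(dx)=(1-G^r(x))\,dx,\qquad \Phi(w)=\lambda\int_0^w(1-G^r(x))\,dx .$$
For $\lambda\ge1$, let
$$B_\lambda=\Big\{x\ge1:\ G^r\big(\Phi^{-1}(x-1)\big)=\frac{\lambda-1}{\lambda}\Big\},$$
where $\Phi^{-1}(y)=\inf\{w\ge0:\Phi(w)\ge y\}$. The solutions $w\ge0$ of $\lambda(1-G^r(w))=1$ form a nonempty compact interval $[w_-,w_+]\subset[0,H^r)$. Since $\Phi$ is continuous and strictly increasing on $[0,H^r)$,
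$$B_\lambda=[\,1+\Phi(w_-),\ 1+\Phi(w_+)\,].\tag{3.1}$$
For $\lambda<1$, put $B_\lambda=\{\lambda\}$. The set called the invariant manifold in [6] is then
$$\mathcal I_\lambda=B_\lambda\times\{(\lambda\wedge1)\nu_*\}\times\{\lambda\eta_*\}.$$

### 3.2. Main result

For each $N$, choose any stationary distribution, and let $(\alpha^{(N)}_{E,*},X^{(N)}_*,\nu^{(N)}_*,\eta^{(N)}_*)$ be the state at time zero of the corresponding stationary process. An overline denotes division by $N$.

**Theorem 3.1.** *Suppose Assumptions 3.1–3.3 hold. Then, in probability as $N\to\infty$,*
$$\overline\nu^{(N)}_*\to(\lambda\wedge1)\nu_*,\qquad \overline\eta^{(N)}_*\to\lambda\eta_*,\qquad \operatorname{dist}\big(\overline X^{(N)}_*,B_\lambda\big)\to0.\tag{3.2}$$
*Consequently, the sequence $(\overline X^{(N)}_*,\overline\nu^{(N)}_*,\overline\eta^{(N)}_*)$ is tight, and every subsequential limit lies in $\mathcal I_\lambda$ almost surely. If $\mathcal I_\lambda$ has one element, the whole sequence converges to it. If $\lambda>0$, then also $\alpha^{(N)}_{E,*}\to0$ in probability, so the sequence of four-component states is tight.*

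The condition $\lambda>0$ in the last sentence cannot be removed: for Poisson arrivals of rate $1/N$, the variable $\alpha^{(N)}_{E,*}$ is exponential with mean $N$. The tightness result [6, Theorem 6.2] also assumes $\lambda>0$.

## 4. The stationary flow into service

Assumptions 3.1–3.3 are in force from now on.

### 4.1. Preliminary estimates

By (2.1) and Lemma 2.1, $\mathbb E\,Q(0)\le\mathbb E\langle1,\eta_0\rangle=\lambda^{(N)}\theta^r<\infty$. Take expectations in the inequality in (2.2), divide by $t$ and let $t\to\infty$. This shows that $K$ has intensity at most $\lambda^{(N)}$. Lemma 2.1 then shows that the intensity of $K$ equals that of $D$, and also equals $\mathbb E\,Z(0)\le N$. Thus
$$\overline K^{(N)}\text{ and }\overline D^{(N)}\text{ have intensity at most }(\lambda^{(N)}/N)\wedge1.\tag{4.1}$$
In both cases of Lemma 2.1 we therefore have $\rho=O(N)$. Hence, for fixed $\varphi$ with $\hat\varphi$ integrable,
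$$\frac1N\sum_i\varphi(t_i,m_i)-\langle\hat\varphi,\overline P^{(N)}\rangle\to0\quad\text{in probability.}\tag{4.2}$$

The next lemma transfers Assumption 3.2 to the stationary arrival process.

**Lemma 4.1.** *For every integrable Borel $f$, $\langle f,\overline E^{(N)}\rangle\to\lambda\int f\,d\ell$ in probability.*

*Proof.* By stationarity and (F2), it suffices to take $f=\mathbf 1_{(0,t]}$. The mean of $\overline E^{(N)}(0,t]$ tends to $\lambda t$, which settles the case $\lambda=0$.

Let $\lambda>0$, fix $\varepsilon>0$ and put $n=\lceil\lambda(t+2\varepsilon)N\rceil$. Let $p_N$ be the probability that a sum of $n$ independent interarrival times is at most $t$. With probability tending to one, $\tilde E^{(N)}(\varepsilon)\ge1$ and $\tilde E^{(N)}(t+\varepsilon)\le n$. On this event, the $n$ interarrival times after the first arrival sum to more than $t$. Hence $p_N\to0$.

If $E^{(N)}(0,t]>jn$, then each of the first $j$ blocks of $n$ interarrival times after the first arrival has sum at most $t$. Therefore
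$$\mathbb E\big(E^{(N)}(0,t]-n\big)^+\le n\sum_{j\ge1}p_N^{\,j}=o(N).$$
As $\varepsilon$ is arbitrary, $\mathbb E(\overline E^{(N)}(0,t]-\lambda t)^+\to0$. Together with convergence of the means, this gives convergence in $L^1$. ∎

### 4.2. A lower bound and its consequence

The nonidling rule gives the following pathwise bound.

**Lemma 4.2.** *For every $t>0$,*
$$K(0,t]\ \ge\ \min\Big\{E(0,t],\ \ N-Z(0)+\inf_{0\le\sigma\le t}\big(D(0,\sigma]+E(\sigma,t]\big)\Big\}.$$

*Proof.* If every customer arriving in $(0,t]$ enters service on arrival, then $K(0,t]\ge E(0,t]$. Otherwise, let $\sigma$ be the arrival time of the last such customer who has to wait. Then $Z(\sigma)=N$, so (2.2) gives $K(0,\sigma]=N-Z(0)+D(0,\sigma]$. By the choice of $\sigma$, $K(\sigma,t]\ge E(\sigma,t]$. Add these two relations. ∎

The limiting form of this bound determines the flow completely. This is the main step of the proof.

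**Lemma 4.3.** *Let $\mu$ be a stationary random measure on $\mathbb R$ with intensity at most $\lambda\wedge1$. Put*
$$d=g^s*\mu,\qquad u=d\wedge\lambda,\qquad \beta=\int_{(-\infty,0]}(1-G^s(-x))\,\mu(dx).$$
*Suppose that $\beta\le1$ a.s. and that, for each $t>0$, a.s.,*
$$\mu(0,t]\ \ge\ \min\Big\{\lambda t,\ \ 1-\beta+\int_0^t u(x)\,dx\Big\}.\tag{4.3}$$
*Then $\mu=(\lambda\wedge1)\ell$ a.s.*

*Proof.* The process $u$ is bounded, jointly measurable and jointly stationary with $\mu$. Both terms in the minimum in (4.3) are at least $\int_0^tu$. By stationarity, a.s., $\mu(s,t]\ge\int_s^tu$ for all rational $s<t$. That is,
$$\mu(dx)\ge u(x)\,dx.\tag{4.4}$$
Convolving with $g^s$ gives $d\ge g^s*u$. Also $\lambda\ge g^s*u$, since $u\le\lambda$. Hence $u\ge g^s*u$. The two sides have the same expectation, so $u(0)=(g^s*u)(0)$ a.s. It follows that
$$\int g^s(x)\,\mathbb E\big(u(0)-u(-x)\big)^2dx=2\,\mathbb E\,u(0)^2-2\,\mathbb E\big[u(0)\,(g^s*u)(0)\big]=0.$$
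Thus the Borel set $\Gamma=\{x: u(x)=u(0)\text{ a.s.}\}$ has positive Lebesgue measure. By stationarity it is a subgroup of $\mathbb R$, so $\Gamma=\mathbb R$ by (F4). By Fubini's theorem, a.s., $u$ equals the random constant $c=u(0)$ almost everywhere. Then (4.4) reads $\mu\ge c\ell$.

We claim that $c\ge\lambda\wedge1$ a.s. This is clear when $c=\lambda$. When $c<\lambda$, we have $d=c$ almost everywhere, so $g^s*(\mu-c\ell)=0$ almost everywhere. The integral of this function over $\mathbb R$ is the total mass of the nonnegative measure $\mu-c\ell$. Hence $\mu=c\ell$, and $\beta=c$ because the mean service time is $1$. Now (4.3) with $t=1$ reads $c\ge\min\{\lambda,1\}$, which proves the claim.

Therefore $\mu\ge(\lambda\wedge1)\ell$ a.s. The bound on the intensity forces equality. ∎

### 4.3. The limit of the flow

**Proposition 4.4.** *For every integrable Borel $f$, $\langle f,\overline K^{(N)}\rangle\to(\lambda\wedge1)\int f\,d\ell$ in probability.*

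*Proof.* By (4.1) and (F1), the sequence $(\overline E^{(N)},\overline K^{(N)},\overline D^{(N)},\overline Z^{(N)}(0))$ is tight. Take any subsequence that converges in law. By Skorokhod's representation theorem and Lemma 4.1, we may assume that it converges a.s. to some $(\lambda\ell,\mu,\mu',\beta)$.

Clearly $\beta\le1$. The measures $\mu$ and $\mu'$ are stationary, and by Fatou's lemma their intensities are at most $\lambda\wedge1$. By (F2), the integrals of any integrable Borel function against $\overline K^{(N)}$ and $\overline D^{(N)}$ converge in probability to its integrals against $\mu$ and $\mu'$.

Apply (4.2) with $P=K$, first to $\varphi(b,v)=\mathbf 1_{\{b\le0<b+v\}}$ and then to $\varphi(b,v)=\mathbf 1_{\{0<b+v\le t\}}$. With $d=g^s*\mu$, this yields
$$\beta=\int_{(-\infty,0]}(1-G^s(-x))\,\mu(dx),$$
$$\mu'(0,t]=\int\big(G^s(t-x)-G^s(-x)\big)\,\mu(dx)=\int_0^t d(x)\,dx .$$
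By (F3), $\overline D^{(N)}(0,\cdot\,]$ and $\overline E^{(N)}(0,\cdot\,]$ converge uniformly on compact intervals, in probability. We may therefore divide the inequality of Lemma 4.2 by $N$ and pass to the limit. Since
$$\int_0^\sigma d(x)\,dx+\lambda(t-\sigma)\ \ge\ \int_0^t(d(x)\wedge\lambda)\,dx\qquad\text{for all }\sigma\in[0,t],$$
we obtain (4.3). Lemma 4.3 gives $\mu=(\lambda\wedge1)\ell$.

This deterministic limit is the same for every subsequence. So $\overline K^{(N)}\to(\lambda\wedge1)\ell$ vaguely in probability, and (F2) completes the proof. ∎

## 5. The limit of scaled stationary distributions

### 5.1. The measure-valued components

**Lemma 5.1.** *For every bounded Borel $f$ on $\mathbb R_+$, in probability,*
$$\langle f,\overline\eta^{(N)}_0\rangle\to\lambda\langle f,\eta_*\rangle,\qquad \langle f,\overline\nu^{(N)}_0\rangle\to(\lambda\wedge1)\langle f,\nu_*\rangle .$$

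*Proof.* By linearity, assume $0\le f\le1$. Take $\varphi(t,m)=f(-t)\mathbf 1_{\{t\le0<t+m\}}$, so that $\hat\varphi(t)=f(-t)(1-G(-t))\mathbf 1_{\{t\le0\}}$ is integrable. Combine (2.1) and (4.2) with Lemma 4.1 for $\eta$, and with Proposition 4.4 for $\nu$. ∎

### 5.2. The queue length

**Lemma 5.2.** *Let $\lambda\ge1$ and $w>0$, and put $\gamma=\lambda(1-G^r(w))-1$. Then, in probability,*
$$\big(\overline Q^{(N)}(0)-\Phi(w)\big)^+\to0\ \text{ if }\gamma<0,\qquad \big(\Phi(w)-\overline Q^{(N)}(0)\big)^+\to0\ \text{ if }\gamma>0 .$$

*Proof.* Define
$$\Delta(t)=Q(t)-\eta_t[0,w),\qquad A=\sum_i\mathbf 1_{\{r_i>w\}}\,\delta_{a_i+w}.$$
Thus $A$ counts the times at which an atom of $\eta$ reaches age $w$. Because $F^{(N)}$, $G^s$ and $G^r$ have densities, a.s. no two arrivals, service completions, patience expirations or points of $A$ coincide. These events affect $\Delta$ as follows.

- An arrival or a service completion lowers $\Delta$ by one if it causes an entry into service. Otherwise it leaves $\Delta$ unchanged.
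- A point of $A$ raises $\Delta$ by one.
- A patience expiration either leaves $\Delta$ unchanged or moves it one step toward zero. Indeed, $Q(t)$ and $\eta_t[0,w)$ both count the youngest atoms of $\eta_t$, so the two sets counted are nested. The value of $\Delta$ changes only if the expiring atom lies in the larger set and not in the smaller.

So $\Delta$ has unit jumps, and it follows $A-K$ apart from steps toward zero.

Let $\gamma\neq0$, and choose $\epsilon\in\{1,-1\}$ with $\epsilon\gamma<0$. Put $M=\epsilon(A-K)$. For every $T>0$,
$$\epsilon\Delta(T)\ \le\ \max\Big\{\langle1,\eta_0\rangle+M(0,T],\ \ 1+\sup_{0\le s\le T}M(s,T]\Big\}.\tag{5.1}$$
This is trivial if $\epsilon\Delta(T)\le0$. Otherwise, let $s$ be the smallest time in $[0,T]$ such that $\epsilon\Delta>0$ throughout $[s,T]$. Then $\epsilon\Delta(T)\le\epsilon\Delta(s)+M(s,T]$. Either $\epsilon\Delta(s)=1$, or $s=0$ and $|\Delta(0)|\le\langle1,\eta_0\rangle$. This proves (5.1).

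Lemma 4.1 and (4.2), applied to $\varphi(a,r)=\mathbf 1_{\{0<a+w\le t,\ r>w\}}$, give $\overline A^{(N)}(0,t]\to(\gamma+1)t$ in probability. Proposition 4.4 gives $\overline K^{(N)}(0,t]\to t$. By (F3), $\overline M^{(N)}(s,T]\to-|\gamma|(T-s)$ uniformly in $s\in[0,T]$, in probability. Also $\langle1,\overline\eta^{(N)}_0\rangle\to\lambda\theta^r$ by Lemma 5.1.

Fix $T>\lambda\theta^r/|\gamma|$. Then the right-hand side of (5.1), divided by $N$, tends to zero in probability. Since $\Delta(T)$ and $\Delta(0)$ have the same law, $(\epsilon\overline\Delta^{(N)}(0))^+\to0$ in probability. Finally, $\overline\eta^{(N)}_0[0,w)\to\Phi(w)$ by Lemma 5.1. ∎

### 5.3. Proof of Theorem 3.1

A basic weak neighborhood of a deterministic measure is defined by finitely many bounded continuous functions. Lemma 5.1 therefore gives the first two limits in (3.2). It also gives $\overline Z^{(N)}(0)\to\lambda\wedge1$ in probability.

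If $\lambda<1$, then with probability tending to one some server is idle, and so $X^{(N)}(0)=Z^{(N)}(0)$. Hence $\overline X^{(N)}_*\to\lambda$.

If $\lambda\ge1$, then $\gamma<0$ for $w>w_+$ and $\gamma>0$ for $0<w<w_-$. Apply Lemma 5.2 and let $w\downarrow w_+$ and $w\uparrow w_-$. (If $w_-=0$, the lower bound is just $Q\ge0$.) It follows that the distance from $\overline Q^{(N)}(0)$ to $[\Phi(w_-),\Phi(w_+)]$ tends to zero in probability. Since $X=Z+Q$, (3.1) gives the third limit in (3.2).

The two measure-valued components converge in law in Polish spaces, so they are tight. The real component is tight because $B_\lambda$ is compact. By (3.2), the distance of the triple from the compact set $\mathcal I_\lambda$ tends to zero in probability. Hence every subsequential limit is carried by $\mathcal I_\lambda$, and the sequence converges when $\mathcal I_\lambda$ is a single point.

Finally, if $\lambda>0$, then for every $\varepsilon>0$, Lemma 4.1 gives
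$$\mathbb P\big(\alpha^{(N)}_{E,*}>\varepsilon\big)\le\mathbb P\big(E^{(N)}(-\varepsilon,0]=0\big)\to0 .$$
This completes the proof. ∎

## 6. Concluding remarks

The service density is what excludes periodic limits, through the identity $\Gamma=\mathbb R$ in Lemma 4.3. To see that some such condition is needed there, let $\lambda>1$ and let all service times equal $1$. Take any $1$-periodic function with values in $[0,\lambda]$ and mean $1$, shift it by a uniform random phase, and call the result $k$. For $\mu(dx)=k(x)\,dx$, the departure rate is $k$ and $\beta=1$. Thus (4.3) holds, although $k$ need not be constant.

Theorem 3.1 concerns stationary distributions only. It makes no claim about the convergence of fluid solutions from arbitrary initial states, which is the subject of [1, 4, 9]. Like the statement in [6], it does not say which points of $B_\lambda$ occur in the limit when $w_-<w_+$.
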